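\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Perv{Perv}
\newcommand\D{\mathrm D}
\newcommand\Dbc{\mathrm D^{\mathrm b}_{\mathrm c}}
\newcommand\Dcusp{\mathrm D_{\mathrm{cusp}}}
\newcommand\fr{\mathfrak}
\newcommand\cN{\mathcal N}
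\newcommand\cI{\mathcal I}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cZ{\mathcal Z}
\newcommand\M{\mathsf M}
\newcommand\sH{\mathsf H}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\pt{\mathrm{pt}}
\newcommand\reg{\mathrm{reg}}
\newcommand\git{/\!\!/}

\title[The range of the split Geometrical Lemma]
{The exact range of the split Geometrical Lemma and\\ a derived generalized Springer correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dillery and Schwein base the generalized Springer correspondence for a disconnected reductive group on a Geometrical Lemma, which filters the parabolic restriction of a parabolic induction. We determine when this filtration splits, on the whole Lie algebra. For perverse sheaves it always does, over any coefficient field. For complexes supported over a closed subvariety of the adjoint quotient, it splits for all coefficient rings if and only if the subvariety is equisingular. Otherwise it fails to split already for a family of complexes with two consecutive perverse cohomology sheaves. As an application, we show that a derived generalized Springer correspondence compatible with parabolic induction and with the map to $\pt/G$ exists if and only if the order of the Weyl group of $G^\circ$ is invertible in the coefficients.
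\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Geometrical Lemma}
Induce a representation from one subgroup of a finite group and restrict it to another. Mackey's formula writes the result as a sum over double cosets. The sum is direct over any ring, because a finite set is the disjoint union of its orbits. On a flag variety the orbits lie in each other's closures, and the direct sum becomes a filtration. Our first goal is to decide when the direct sum can be recovered.

Let $G$ be a complex reductive group, possibly disconnected. Let $P$ and $Q$ be parabolic subgroups with Levi factors $L$ and $M$, and let $k$ be a commutative ring. Parabolic induction and restriction relate the derived categories $\D(\fr l/L)$, $\D(\fr g/G)$ and $\D(\fr m/M)$ of sheaves of $k$-modules. The geometry of Dillery--Schwein \cite[Theorem~2.5.3]{DS} shows that $\M=\res_{M\subseteq Q}^G\circ\ind_{L\subseteq P}^G$ is filtered by the functors
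\begin{equation}\label{eq:graded}
\M_w=\ind_{M\cap{}^wL\subseteq M\cap{}^wP}^M\circ\res^{{}^wL}_{M\cap{}^wL\subseteq Q\cap{}^wL}\circ\, w_*,
\qquad w\in Q\backslash G/P.
\end{equation}
They state a direct sum decomposition on nilpotent cones with $\overline{\mathbb Q}_\ell$-coefficients \cite[Theorem~2.5.1]{DS}, and deduce it from semisimplicity.

The prototype is Lusztig's formula for character sheaves \cite[15.2]{Lu85}. In positive characteristic purity is unavailable, and Achar--Henderson--Juteau--Riche \cite[Theorem~2.2]{AHJR} obtain only a filtration on the nilpotent cone; Psaromiligkos--Riche \cite{PR} treat disconnected groups in that setting. For connected $G$ and complex coefficients, Gunningham proved that the filtration splits for the abelian category of $D$-modules \cite{Gu1} and does not split for the full derived category \cite{Gu2}. He also notes that it splits on the derived category of the nilpotent cone, by Rider--Russell \cite{RR}. Recently Bu--Hennecart \cite{BH} constructed the filtration for a large class of smooth stacks and split it for pure objects.

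To state our answer, let $Y\subseteq\fr l$ be the preimage of a closed subvariety $\bar Y\subseteq\fr l\git L$. Call $Y$ \textsf{equisingular} if the function
\[
y\longmapsto\dim Z_G(y_{\mathrm s})-\dim Z_L(y_{\mathrm s})
\]
is locally constant on $\bar Y$, where $y_{\mathrm s}$ is the semisimple part of $y$. The nilpotent cone $\cN_L$ is the simplest example.

\begin{theorem}[Theorems \ref{thm:perv}, \ref{thm:equi} and \ref{thm:nonsplit}]\label{main1}
\leavevmode
\begin{enumerate}
\item For every field $k$, the filtration splits canonically on all of $\Perv(\fr l/L)$.
\item If $Y$ is equisingular, then for every ring $k$ the filtration splits canonically on $\D(Y/L)$.
\item Suppose that $Y$ is not equisingular, $k$ is a field of characteristic zero, and $Q$ is a Borel subgroup of $G^\circ$. Then $\M$ and $\bigoplus_w\M_w$ are not isomorphic as $k$-linear functors on $\D(Y/L)$. Moreover, there are a curve $C$ and a constructible complex $F$ on $Y/L\times C$, with perverse cohomology in two consecutive degrees, such that $\M F\not\simeq\bigoplus_w\M_wF$.
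\end{enumerate}
\end{theorem}

Parts (1) and (2) also hold in families. So part (3) shows that both the amplitude in (1) and the support in (2) are optimal.

For the proof we translate a sheaf along a regular central line in $\fr l$. At regular points the strata behind the filtration are open and closed, as for finite groups, and the task is to carry this decomposition back to the starting point. Central translation combined with nearby cycles was used by Mirkovi\'c \cite[\S7]{Mi} to prove independence of the parabolic for orbital $D$-modules; compare also the specialization argument in \cite[\S3.4]{CG}. The obstruction in (3) comes from rank one, as it does in \cite{Gu2}.

\subsection{The generalized Springer correspondence}
The second step in the correspondence is to parameterize the induction series. For quasi-Levi subgroups this is done by twisted group algebras \cite{AMS,DS,PR}. For general Levi subgroups it is left open in \cite[Example~3.0.1]{DS}. Derived versions are known in characteristic zero, by Rider--Russell \cite{RR} for connected groups and by Solleveld \cite{So} for disconnected groups with an additional scaling equivariance.

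Write $\Ind$ for induction from a subgroup of finite index. Over every ring, we show that $\ind_{L\subseteq P}^G$ and $\Ind_L^{N_G(L)}$ produce the same $\Ext$-algebras from cuspidal complexes, provided that $L$ is normal in $N_G(L^\circ)$ (Theorem~\ref{thm:ext}). One would like this to come from an equivalence of categories. We find exactly when it does.

\begin{theorem}[Theorems \ref{thm:corr} and \ref{thm:converse}]\label{main2}
Let $W^\circ$ be the Weyl group of $G^\circ$. Suppose that $|W^\circ|$ is invertible in $k$. Then for each Levi subgroup $L$ of $G^\circ$, with normalizer $N=N_G(L)$, there is an exact functor $\cI_L\colon\D(\cN_L/N)\to\D(\cN_G/G)$ such that
\begin{enumerate}
\item[(a)] $\cI_L\circ\Ind_H^N\simeq\ind_{H\subseteq P}^G$ for every parabolic $P\subseteq G$ with a Levi factor $H$ satisfying $H^\circ=L$;
\item[(b)] $\cI_L(E\otimes V)\simeq\cI_L(E)\otimes V$ for all $E\in\D(\cN_L/N)$ and $V\in\D(\pt/G)$.
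\end{enumerate}
These functors give an equivalence
\begin{equation}\label{eq:corr}
\prod_{L}\Dcusp\bigl(\cN_L/N_G(L)\bigr)\xrightarrow{\ \sim\ }\D(\cN_G/G),
\end{equation}
where $L$ runs over $G$-conjugacy classes. Conversely, if $|W^\circ|$ is not invertible in $k$, then for $L$ a maximal torus no exact functor satisfies \textup{(a)} and \textup{(b)}.
\end{theorem}

There is no hypothesis on $|G/G^\circ|$, and no cocycle has to be chosen. Under the invertibility hypothesis, the endomorphism algebra of a cuspidal perverse sheaf induced from an arbitrary Levi subgroup is a Hecke algebra of finite groups (Corollary~\ref{cor:hecke}). We do not give a model for $\D(\cN_G/G)$ when $|W^\circ|$ is not invertible, and the converse says nothing about functors that violate (b).

\subsection{Notation}
We use the analytic topology. For a quotient stack $\fr X$, the symbol $\D(\fr X)$ denotes the $\infty$-category of all complexes of sheaves of $k$-modules, with its six operations \cite{HM,Vo}. When $k$ is a field it contains $\Dbc(\fr X)$ and $\Perv(\fr X)$. For $k=\overline{\mathbb Q}_\ell$ these contain the \'etale categories of \cite{DS} as full subcategories \cite[\S6.1]{BBD}. Sheaves on closed substacks are extended by zero.

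As in \cite{DS}, a subgroup $P\subseteq G$ is parabolic if $P^\circ$ is parabolic in $G^\circ$, and a Levi factor is a complement to the unipotent radical $U=U_P$. We write $gy$ for the adjoint action and $w_*$ for transport by conjugation. All functors are also applied after multiplying every stack by a parameter space $S$.

\section{Splitting the Geometrical Lemma}
In this section we prove Theorem~\ref{main1}. After reviewing the filtration, we split it over the regular locus. We then extend the splitting in two ways, by intermediate extension and by nearby cycles, and finally show that it extends no further.

\subsection{Background on parabolic induction}
In the correspondence $\fr l/L\xleftarrow{\pi}\fr p/P\xrightarrow{i}\fr g/G$, the map $i$ is proper and $\pi$ is smooth of relative dimension zero, with $\pi_!\pi^*\simeq\mathrm{id}$. Put
\[
\ind_P=\ind_{L\subseteq P}^G=i_!\pi^*,\qquad\res_P=\res_{L\subseteq P}^G=\pi_!i^*,\qquad\res'_P=\pi_*i^!.
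\]
Then $\res_P$ and $\res'_P$ are left and right adjoint to $\ind_P$, and all three functors are transitive.

Let $z_P\in\fr l$ be the sum of the coroots of the roots of $U$, for any maximal torus of $L$. It is fixed by $L$, and $\ad z_P$ has positive eigenvalues on $\fr u$. Braden's theorem \cite[Theorem~1]{Br} for the corresponding cocharacter gives
\begin{equation}\label{eq:braden}
\res'_P\simeq\res_{P^-},
\end{equation}
where $P^-$ is the opposite parabolic with Levi factor $L$. The proof in \cite{DG} is formal in the six operations and applies to all coefficients.

The next lemma is due to Bezrukavnikov--Yom Din \cite{BY}. We include the argument, since we need it with parameters and in all characteristics.

\begin{lemma}\label{lem:exact}
If $k$ is a field and $S$ is a variety, then $\ind_P$, $\res_P$ and $\res'_P$ are perverse $t$-exact.
\end{lemma}

\begin{proof}
Forget equivariance and use the perverse $t$-structures on varieties. The stalk of $\res_PK$ at $(y,s)$ is then $H_c^*((y+\fr u)\times s,K)$. To prove right $t$-exactness, we may assume that $K$ is a local system in degree $-\dim X$ on an irreducible locally closed $G^\circ$-stable set $X\subseteq\fr g\times S$, extended by zero, and that all orbits in $X$ have dimension $a$.

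Let $X'\subseteq\fr l\times S$ be irreducible, locally closed and $L^\circ$-stable, with orbits of dimension $a'$, and suppose that $\res_PK$ has nonzero stalks along $X'$. The fibers of the adjoint quotients are finite unions of orbits, and $\fr l\git L^\circ\to\fr g\git G^\circ$ is finite. Hence $\dim X'-a'\le\dim X-a$. For $(y,s)\in X'$, Lusztig's estimate (\cite[Proposition~1.2]{Lu84}; see \cite[\S5]{BY} for Lie algebras) says that $X\cap((y+\fr u)\times s)$ has dimension at most $(a-a')/2$. So the stalk lies in degrees at most $a-a'-\dim X\le-\dim X'$, as required.

By duality $\res'_P$ is left $t$-exact. Now \eqref{eq:braden} shows that both restrictions are $t$-exact, and $\ind_P$ is $t$-exact by adjunction.
\end{proof}

\subsection{The filtration}
Choose representatives $w$ for $Q\backslash G/P$ such that $M\cap{}^wL$ contains a maximal torus of $G$. The set of all elements of $G$ with this property is the disjoint union of the sets $MwL$ \cite[Lemma~2.3.1]{DS}. For a locally closed union $A\subseteq G$ of double cosets, put
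\[
\fr X_A=\{(g,y)\in A\times\fr p: gy\in\fr q\}/(Q\times P).
\]
Let $\M_A$ be $*$-pullback from $\fr l/L$ to $\fr X_A$ followed by $!$-pushforward to $\fr m/M$. Since $\fr X_G=\fr p/P\times_{\fr g/G}\fr q/Q$, base change gives $\M_G\simeq\M$. Each closed $A'\subseteq A$ gives a triangle $\M_{A\setminus A'}\to\M_A\to\M_{A'}$.

\begin{lemma}[{\cite[Theorem~2.5.3]{DS}}]\label{lem:geom}
$\M_{QwP}\simeq\M_w$.
\end{lemma}

\begin{proof}
The proof given there for nilpotent cones applies to Lie algebras. The stratum $\fr X_{QwP}$ is $\fr r/R$, where $R=Q\cap{}^wP$. For $V=U_Q\cap{}^wU_P$ we have $R/V=(Q\cap{}^wL)\times_{M\cap{}^wL}(M\cap{}^wP)$. So $(\fr r/\fr v)/(R/V)$ is the composite of the correspondences in \eqref{eq:graded}. The projection $f\colon\fr r/R\to(\fr r/\fr v)/(R/V)$ satisfies $f_!f^*\simeq\mathrm{id}$, because $V$ is unipotent of the same dimension as $\fr v$.
\end{proof}

We say that the filtration \textsf{splits} on a subcategory if there are natural isomorphisms $\M_A\simeq\bigoplus_{w\in A}\M_w$ on it which identify the triangles above with the split ones.

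\subsection{The regular locus}
Put $\delta(y)=\det(\ad y|_{\fr u})$ and $\fr l^\reg=\{y\in\fr l:\delta(y)\ne0\}$. An element $y$ lies in $\fr l^\reg$ if and only if $Z_G(y_{\mathrm s})^\circ\subseteq L$, so this set does not depend on $P$.

\begin{lemma}\label{lem:reg}
Over $\fr l^\reg$, the following hold.
\begin{enumerate}
\item The map $\pi$ is an isomorphism, with inverse induced by the inclusion $\fr l\subseteq\fr p$.
\item Every stratum $\fr X_{QwP}$ is open and closed in $\fr X_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is \cite[Lemma~3.3.1]{DS}: the action map $U\times\fr l^\reg\to\fr l^\reg+\fr u$ is an isomorphism. It identifies the part of $\fr X_G$ over $\fr l^\reg$ with
\begin{equation}\label{eq:regX}
\{(g,y)\in G\times\fr l^\reg:gy\in\fr q\}/(Q\times L).
\end{equation}
For such a pair, $gy_{\mathrm s}$ lies in the Lie algebra of a maximal torus $T'$ of $Q$, and $T'\subseteq{}^gL$ by regularity. Conjugating $T'$ into $M$ shows that $g\in QwL$ for one of our representatives $w$. The sets $QwL$ are disjoint. They are closed, because $L\cap{}^{w^{-1}}Q$ is parabolic in $L$ and so the $L$-orbit of $Qw$ in $Q\backslash G$ is complete. Thus the double coset of $g$ is locally constant on \eqref{eq:regX}.
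\end{proof}

For an $L$-fixed $z\in\fr l$ and a complex $F$ on $\fr l/L$, let $\tau_zF$ be the pullback of $F$ along $(y,t)\mapsto y-tz$. The parameter $t$ will range over $\C$ or over $[0,\infty)$.

\subsection{Perverse sheaves}

\begin{theorem}\label{thm:perv}
Let $k$ be a field and $S$ a variety. The filtration splits canonically on $\Perv(\fr l/L\times S)$.
\end{theorem}

\begin{proof}
Let $F$ be perverse and put $z=z_P$. Let $F^\sharp$ be the pushforward of $\tau_zF[1]$ along the graph of $\delta$. It is a perverse sheaf on $\fr l/L\times S\times\C^2$, with coordinates $(y,s,t,d)$, supported where $d=\delta(y)$. Call a perverse sheaf with parameters in $S\times\C^2$ \textsf{minimal} if it has no nonzero subobject or quotient supported on $d=0$. Equivalently, it is the intermediate extension of its restriction to $d\ne0$.

The sheaf $F^\sharp$ is minimal. Indeed, $\tau_zF[1]$ is a pullback along a smooth map with connected fibers, so all its subquotients are such pullbacks \cite[4.2.6]{BBD}. Their supports are therefore unions of lines $t\mapsto(y+tz,s,t)$. On each line $\delta(y+tz)$ is a nonzero polynomial in $t$, since $\delta(z)\ne0$.

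By Lemma~\ref{lem:exact} and \eqref{eq:braden}, parabolic induction and restriction are $t$-exact and have $t$-exact adjoints on both sides. These adjoints preserve the property of being supported on $d=0$. Hence induction and restriction preserve minimality, and every $\M_wF^\sharp$ is minimal. An extension of minimal sheaves is minimal, so every $\M_AF^\sharp$ is minimal.

Over $d\ne0$ the sheaf $F^\sharp$ is supported on $\fr l^\reg$, and Lemma~\ref{lem:reg} splits the filtration there. Intermediate extension gives $\M_AF^\sharp\simeq\bigoplus_{w\in A}\M_wF^\sharp$, naturally in $F$ and compatibly with the triangles. Finally, restrict to $t=0$ and $!$-push forward along $d$. These operations commute with $\M_A$ and take $F^\sharp$ to $F[1]$.
\end{proof}

\subsection{Equisingular supports}
Now $k$ is any ring. Put $I=[0,\infty)$ and let $j\colon\fr Y\times(0,\infty)\to\fr Y\times I$ be the inclusion, for any stack $\fr Y$. Write $\Lambda(K)=(j_*K)|_{t=0}$. Call $K\in\D(\fr Y\times I)$ \textsf{steady} if $K\to j_*j^*K$ is an isomorphism. In that case $K|_{t=0}\simeq\Lambda(j^*K)$.

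\begin{lemma}\label{lem:steady}
Steadiness is preserved by extensions, and by smooth pullback and proper pushforward in $\fr Y$. The complexes $\tau_zF$, $\ind_P\tau_zF$ and $\M_A\tau_zF$ are steady for all $F$ and all $L$-fixed $z$.
\end{lemma}

\begin{proof}
The first assertion follows from smooth and proper base change. The complex $F\boxtimes k_I$ is steady by homotopy invariance, and $\tau_zF$ differs from it by an automorphism of $\fr l/L\times I$ over $I$. So $\tau_zF$ and its parabolic inductions are steady.

Translation by $wz$ is an automorphism of the correspondence that defines the restriction in \eqref{eq:graded}. Hence $\M_w\tau_zF\simeq\ind(\tau_{wz}\res w_*F)$, which is steady. The complex $\M_A\tau_zF$ is an iterated extension of these.
\end{proof}

\begin{theorem}\label{thm:equi}
If $Y$ is equisingular, then the filtration splits canonically on $\D(Y/L\times S)$.
\end{theorem}

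\begin{proof}
Put $z=z_P$ and
\[
\mathcal B=\{(y,t)\in\bar Y\times(0,\infty):\delta(y+tz)=0\}.
\]
We claim that $\mathcal B$ is closed in $\bar Y\times I$. Equisingularity says that the multiplicity of $0$ as an eigenvalue of $\ad y|_{\fr u}$ is locally constant on $\bar Y$. So near any point of $\bar Y$ the nonzero eigenvalues are bounded away from $0$. The operator $\ad z|_{\fr u}$ is invertible and commutes with $\ad y$. Hence $\delta(y+tz)\ne0$ for small $t>0$, locally uniformly in $y$. This proves the claim.

The map $\bar Y\times I\to\fr g\git G\times I$ given by $(y,t)\mapsto(y+tz,t)$ is proper. So the complement $\mathcal U$ of the image of $\mathcal B$ is an open neighborhood of $t=0$. All our correspondences lie over $\fr g\git G\times I$, and $\Lambda$ depends only on the restriction to $\mathcal U$.

Let $F$ be supported on $Y$. Over $\mathcal U\cap\{t>0\}$ the complex $\tau_zF$ is supported on $\fr l^\reg$, so Lemma~\ref{lem:reg} splits the filtration there. Together with Lemma~\ref{lem:steady}, this gives
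\[
\M_AF\simeq\Lambda(j^*\M_A\tau_zF)\simeq\bigoplus_{w\in A}\Lambda(j^*\M_w\tau_zF)\simeq\bigoplus_{w\in A}\M_wF.
\]
Each isomorphism is natural in $F$ and compatible with the triangles.
\end{proof}

\subsection{The obstruction}
Let $k$ be a field of characteristic zero. Choose a maximal torus and a Borel subgroup $T\subseteq B_L\subseteq L^\circ$, and put $B=B_LU$. All Borel subgroups of $G^\circ$ are conjugate, so we may take $Q=B$ and $M=T$.

\begin{theorem}\label{thm:nonsplit}
Suppose that $Y$ is not equisingular. There are a smooth curve $C$ and $F\in\Dbc(Y/L\times C)$, with perverse cohomology in two consecutive degrees, such that $\M F\not\simeq\bigoplus_v\M_vF$. Consequently the $k$-linear functors $\M$ and $\bigoplus_v\M_v$ on $\D(Y/L)$ are not isomorphic.
\end{theorem}

\begin{proof}
The map $Y\cap\fr t\to\bar Y$ is finite and surjective. So there is a root $\alpha$ of $U$ whose zero set in $Y\cap\fr t$ is not open. Choose a smooth irreducible pointed curve $(C,0)$ and a morphism $c\colon C\to Y\cap\fr t$ such that $\alpha\circ c$ vanishes at $0$ to finite order $m>0$.

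Let $F_0$ be the constant sheaf on the graph of $c$ in $\fr t/T\times C$. By Lemma~\ref{lem:exact}, $E=\ind_{T\subseteq B_L}^LF_0$ is a shift of a perverse sheaf, and it is supported on $Y\times C$. Let $x$ denote both the character $\det\fr u$ of $L$ and its Chern class. Then $\langle x,\alpha^\vee\rangle>0$. Put
\[
F=\operatorname{cone}(x\colon E[-2]\to E).
\]
This complex has perverse cohomology in two consecutive degrees.

Choose $w\in N_{G^\circ}(T)$ such that $\beta=w\alpha$ is simple, and put $s=s_\beta$. Take a disc $\Delta\subseteq C$ around $0$ so small that for every $v\in N_G(T)$ the set
\[
\Delta_v=\{\zeta\in\Delta:vc(\zeta)=swc(\zeta)\}
\]
is $\Delta$, $\{0\}$ or empty. Define $\gamma\colon\Delta\to\fr t/T\times C$ by $\gamma(\zeta)=(swc(\zeta),\zeta)$, and put $\sH(K)=H_c^*(\Delta,\gamma^*K)$.

Write $\M^B_A$ for the functors attached to the pair of parabolics $(B,B)$, and put $\sH_A=\sH(\M_A^BF_0)$. The class $x$ acts on $\sH_A$ through its action on $F_0$. If $A$ is right $P$-stable, then $\sH_A=\sH(\M_AE)$ by base change, compatibly with $x$. We make three observations.

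First, $\sH_{BvB}=H_c^*(\Delta_v)$ is finite-dimensional and lies in even degrees. So all the long exact sequences break up. In particular $\dim\sH_A$ is additive in $A$, and every $\sH_A$ is an $x$-equivariant subquotient of $\sH_G$.

Second, $x$ acts by zero on each $\sH_{BvP}$. Indeed, here $\M_v=\res\circ\,v_*$ takes multiplication by $x$ to multiplication by a class in $H^2(\pt/T)$, and $\gamma^*$ kills such classes.

Third, $x$ acts nontrivially on $\sH_A$ for $A=P_\beta wB$, where $P_\beta\supseteq B$ is the minimal connected parabolic attached to $\beta$. To see this, let $G_\beta\supseteq T$ be its Levi factor and put $B_\beta=B\cap G_\beta={}^wB\cap G_\beta$. Lemma~\ref{lem:geom} for the pair $(B,P_\beta)$ gives $\M_A^B\simeq\res_{T\subseteq B_\beta}^{G_\beta}\ind_{T\subseteq B_\beta}^{G_\beta}w_*$. Let $(e,\beta^\vee,f)$ be an $\fr{sl}_2$-triple for $\beta$. By base change, $\sH_A$ is a shift of $H_c^*(\cZ)$, where
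\[
\cZ=\bigl\{(\zeta,X,gB_\beta):\zeta\in\Delta,\ X\in swc(\zeta)+\C e,\ g^{-1}X\in wc(\zeta)+\C e\bigr\}.
\]
The class $x$ acts as the Chern class of a line bundle of degree $\pm\langle x,\alpha^\vee\rangle$ on $G_\beta/B_\beta=\mathbb P^1$.

Over the open cell of $\mathbb P^1$, the space $\cZ$ is $\Delta\times\C$. Near the base point write $g=\exp(af)$ and $X=h+be$, with $h=swc(\zeta)$. Then
\[
g^{-1}X=h+ab\,\beta^\vee+be-a(\beta(h)+ab)f,
\]
so in this chart $\cZ$ is given by $ab=\alpha(c(\zeta))$. Thus $\cZ$ is an irreducible surface, and its fiber over the base point is the line $\cZ_1=\{a=\zeta=0\}$ with multiplicity $m$. In Borel--Moore homology,
\[
x\cap[\cZ]=\pm m\langle x,\alpha^\vee\rangle[\cZ_1].
\]
This is nonzero because $H_3^{\mathrm{BM}}(\Delta\times\C)=0$. The third observation follows by duality.

Hence $x$ has positive rank $r$ on $\sH_G$, and
\[
\dim\sH(\M F)=2\dim\sH_G-2r<2\sum_v\dim\sH_{BvP}=\sum_v\dim\sH(\M_vF).
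\]
This proves the first assertion. For the second, recall that $\D(Y/L\times C)\simeq\D(Y/L)\otimes_k\D(C)$, compatibly with $*$-pullback and $!$-pushforward \cite{Vo}. An isomorphism of $k$-linear functors on $\D(Y/L)$ would therefore extend to $\D(Y/L\times C)$, contradicting the first assertion.
\end{proof}

\begin{remark}
If $Y=\fr l$ and $L^\circ\ne G^\circ$, we may take $C=\C$ and $c(\zeta)=\zeta z_P$. Regarding $C$ as the Lie algebra of $\mathbb G_{\mathrm m}$, we obtain a counterexample without parameters for the group $G\times\mathbb G_{\mathrm m}$.
\end{remark}

\section{Parameterizing induction series}
We now restrict to nilpotent cones, where Theorem~\ref{thm:equi} applies over every ring. The same deformation gives an action of the relative Weyl group on parabolic induction, up to homotopy. Theorem~\ref{main2} amounts to deciding when this action can be made coherent.

\begin{definition}
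For a reductive group $H$, a complex $F\in\D(\cN_H/H)$ is \textsf{cuspidal} if $\res_PF=0$ for all parabolics $P\subseteq H$ with $P^\circ\ne H^\circ$. Write $\Dcusp(\cN_H/H)$ for the category of cuspidal complexes.
\end{definition}

Cuspidality depends only on the restriction to $H^\circ$ and is preserved by colimits. By \eqref{eq:braden}, it can also be tested with $\res'$.

\subsection{Intertwining operators}
Let $L$ be a Levi subgroup of $G$ and put $Z=\fr g^L\cap\fr l^\reg$. This is a nonempty Zariski-open subset of the vector space $\fr g^L$ of $L$-fixed vectors, so it is path connected.

\begin{construction}
Let $L\subseteq H\subseteq N_G(L)$ and put $\Omega=H/L$. For $E\in\D(\cN_L/H)$, let $\widetilde E$ be its pullback to $(\fr l\times Z)/H\times I$ along $(y,z,t)\mapsto y-tz$. With $a\colon(\fr l\times Z)/H\to\fr g/G\times Z/\Omega$ the natural map, put
\[
\Psi^H(E)=\Lambda(a_!j^*\widetilde E)\in\D(\fr g/G\times Z/\Omega).
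\]
\end{construction}

This construction uses no parabolic. The pullback of $\Psi^H(E)$ along $Z\to Z/\Omega$ is $\Psi^L(E|_L)$.

\begin{lemma}\label{lem:psi}
Suppose that $H$ normalizes a parabolic $P=LU$, and consider the correspondence
\[
\fr l/H\xleftarrow{\ \pi\ }\fr p/HU\xrightarrow{\ b\ }\fr g/G\times\pt/\Omega.
\]
Then $\Psi^H(E)$ is canonically the pullback of $b_!\pi^*E$. In particular there is a natural isomorphism $\sigma_P\colon\ind_PF\boxtimes k_Z\simeq\Psi^L(F)$ for $F\in\D(\cN_L/L)$.
\end{lemma}

\begin{proof}
Pull and push $\widetilde E$ along the base change of this correspondence to $Z/\Omega$. As in Lemma~\ref{lem:steady}, the result is steady, since $\pi$ is smooth and $b$ is proper. At $t=0$ it is the pullback of $b_!\pi^*E$. For $t>0$, the complex $\widetilde E$ is supported on $\cN_L+tz\subseteq\fr l^\reg$, so the result is $a_!j^*\widetilde E$ by Lemma~\ref{lem:reg}.
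\end{proof}

For parabolics $P$ and $P'$ with Levi factor $L$, let $\theta_{P',P}\colon\ind_P\simeq\ind_{P'}$ be the restriction of $\sigma_{P'}^{-1}\sigma_P$ to a point of $Z$. Up to homotopy it does not depend on the point, because $Z$ is path connected and pullback along $[0,1]\to\pt$ is fully faithful. It follows that the $\theta_{P',P}$ are transitive and compatible with conjugation by $N_G(L)$.

Conjugation by $w\in N_G(L)$ identifies $\ind_P$ with $\ind_{{}^wP}\circ\,w_*$. Composing with $\theta_{P,{}^wP}$ gives
\[
\theta_w\colon\ind_P\simeq\ind_P\circ\,w_*.
\]
By the two properties just noted, $\theta_{w'w}=(\theta_{w'}w_*)\circ\theta_w$ up to homotopy. For $w\in L$ the map $\theta_w$ is the tautological one.

\begin{theorem}\label{thm:ext}
Suppose that $L$ is normal in $N=N_G(L^\circ)$; for example, $L$ may be connected or a quasi-Levi subgroup. Let $k$ be any ring and let $F,F'\in\D(\cN_L/L)$, with $F$ cuspidal. Then $(f_w)\mapsto\sum_w\ind_P(f_w)\circ\theta_w$ is an isomorphism
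\[
\Ext^*(\Ind_L^NF,\Ind_L^NF')=\bigoplus_{w\in N/L}\Ext^*(w_*F,F')\xrightarrow{\ \sim\ }\Ext^*(\ind_PF,\ind_PF'),
\]
compatible with composition.
\end{theorem}

\begin{proof}
Compatibility with composition is the group law for the $\theta_w$. By adjunction, it remains to show that the adjoints of the $\theta_w$ define an isomorphism $\res_P\ind_PF\to\bigoplus_ww_*F$.

Fix $z\in Z$. By the proof of Lemma~\ref{lem:psi}, $\theta_w$ is the restriction to $t=0$ of an isomorphism $\ind_P\tau_zF\simeq\ind_P\tau_{wz}w_*F$. For $t>0$ this isomorphism is induced by the automorphism $w$ of $\fr l^\reg/L$ over $\fr g/G$. Taking adjoints gives a map
\[
\M\tau_zF\longrightarrow\bigoplus_{w\in N/L}\tau_{wz}w_*F,
\]
where now $Q=P$ and $M=L$. Both sides are steady, so it suffices to check that this map is an isomorphism for $t>0$.

There $\M\tau_zF$ is the direct sum of the contributions of the strata. Since $F$ is cuspidal, only the strata $PwP$ with $w\in N/L$ contribute. The counit of the adjunction is restriction to the diagonal stratum $\fr X_P$. The automorphism $w$ acts on \eqref{eq:regX} by $(g,y)\mapsto(gw^{-1},wy)$, and so carries $\fr X_{PwP}$ to $\fr X_P$. Hence the $w$-component of our map is the projection onto the summand indexed by $w$.
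\end{proof}

\subsection{Averaging}
In this subsection and the next, $|W^\circ|$ is invertible in $k$. Let $L$ be a Levi subgroup of $G^\circ$, and put $N=N_G(L)$ and $W_L=N/L$.

\begin{lemma}\label{lem:Q}
There is an $N$-stable nonempty set $\cQ$ of parabolics with Levi factor $L$ such that $|\cQ|$ is invertible in $k$.
\end{lemma}

\begin{proof}
Let $\fr g_i$ be the simple ideals of $\fr g$ and put $\fr l_i=\fr l\cap\fr g_i$. For each isomorphism class of pairs $(\fr g_i,\fr l_i)$, choose one orbit $\cQ_i$ of $\Aut(\fr g_i,\fr l_i)$ on the parabolic subalgebras with Levi factor $\fr l_i$. Then $\cQ=\prod_i\cQ_i$ is $N$-stable. The number $|\cQ_i|$ divides $|W(\fr g_i)|\cdot|\mathrm{Out}(\fr g_i)|$. Every prime dividing $|\mathrm{Out}(\fr g_i)|$ divides $|W(\fr g_i)|$: this prime is $2$, or $3$ in type $D_4$.
\end{proof}

\begin{lemma}\label{lem:R}
There is a $W_L$-equivariant local system $\cR$ of $k$-modules on $Z$, possibly of infinite rank, such that $H_*(Z,\cR)$ is the trivial $W_L$-module $k$ in degree zero.
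\end{lemma}

\begin{proof}
The space $Z$ is the complement of the complexification of a restricted root arrangement. This arrangement is simplicial, so $Z$ is aspherical by Deligne's theorem \cite{De}. Let $\cR_0$ be the equivariant local system whose stalk at $z$ is free on the homotopy classes of paths from $z$ to one of the points $z_P$, for $P\in\cQ$. Its homology is that of a disjoint union of universal covers, so $H_*(Z,\cR_0)=k[\cQ]$ in degree zero.

The path
\[
\gamma_{P,P'}(r)=(1-r)z_P+rz_{P'}+\sqrt{-1}\,r(1-r)z_P\qquad(0\le r\le1)
\]
lies in $Z$, since its imaginary part is regular for $0<r<1$. These paths are permuted by $W_L$. Define an equivariant endomorphism $\epsilon$ of $\cR_0$ by appending $|\cQ|^{-1}\sum_{P'\in\cQ}\gamma_{P,P'}$ to each path ending at $z_P$. On homology, $\epsilon$ is the averaging projector of $k[\cQ]$. So we may take $\cR=\varinjlim(\cR_0\xrightarrow{\epsilon}\cR_0\xrightarrow{\epsilon}\cdots)$.
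\end{proof}

For $L\subseteq H\subseteq N$, let $p\colon\fr g/G\times Z/\Omega\to\fr g/G$ be the projection and define
\[
\cI^H(E)=p_!\bigl(\Psi^H(E)\otimes\cR\bigr)[2\dim Z],\qquad\cI_L=\cI^N.
\]

\begin{lemma}\label{lem:I}
The functor $\cI_L$ takes values in $\D(\cN_G/G)$, preserves colimits, and satisfies \textup{(a)} and \textup{(b)} of Theorem~\ref{main2}. It takes the canonical isomorphism $\Ind_L^N\simeq\Ind_L^N\circ\,w_*$ to $\theta_w$.
\end{lemma}

\begin{proof}
The support condition and preservation of colimits can be checked for $\Psi^N$ after pullback to $Z$, where they follow from Lemma~\ref{lem:psi}. For (b), we show that the projection map $\Psi^N(E)\otimes V\to\Psi^N(E\otimes V)$ is an isomorphism. This too can be checked on $Z$. For $F=E|_L$, it holds because both $\ind_P\widetilde F$ and $(\ind_P\widetilde F)\otimes V\simeq\ind_P(\widetilde{F\otimes V})$ are steady.

Pushforward along the finite covering $Z/\Omega\to Z/W_L$ commutes with $\Lambda$, so $\cI_L\circ\Ind_H^N\simeq\cI^H$. Suppose that $H$ is a Levi factor of a parabolic $HU$. By Lemma~\ref{lem:R}, the $!$-pushforward of $\cR[2\dim Z]$ along $Z/\Omega\to\pt/\Omega$ is the constant sheaf. Lemma~\ref{lem:psi} and the projection formula then identify $\cI^H(E)$ with the $!$-pushforward of $b_!\pi^*E$ to $\fr g/G$. That pushforward is $\ind_{H\subseteq HU}^GE$, which proves (a).

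Finally, choose $z\in Z$ and an element of $\cR_z$ mapping to $1\in H_0(Z,\cR)$. It defines a natural map $\Psi^L(F)|_z\to\cI^L(F)$. For every $P$, composing this map with $\sigma_P|_z$ gives the identification $\ind_P\simeq\cI^L$ of the previous paragraph. So the identifications for $P$ and $P'$ differ by $\theta_{P',P}$. Conjugation by $w$ carries the identification for $P$ to that for ${}^wP$, because $W_L$ acts trivially on $H_0(Z,\cR)$. This gives the last assertion.
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:corr}
If $|W^\circ|$ is invertible in $k$, then the functors $\cI_L$ define an equivalence \eqref{eq:corr}. If $k$ is a field, it restricts to equivalences on bounded constructible complexes and on perverse sheaves.
\end{theorem}

\begin{proof}
\emph{Full faithfulness.} For cuspidal $E'$, consider the map
\begin{equation}\label{eq:unit}
E'|_L\longrightarrow\res'_P\cI_L(E')
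\end{equation}
adjoint to $\ind_P(E'|_L)\simeq\cI_L\Ind_L^N(E'|_L)\to\cI_L(E')$. First let $E'=\Ind_L^NF'$ with $F'$ cuspidal. Both sides are then cuspidal, by \eqref{eq:braden} and Theorem~\ref{thm:equi}. By Theorem~\ref{thm:ext} and Lemma~\ref{lem:I}, the map becomes an isomorphism after applying $\Ext^*(F,-)$ for any cuspidal $F$. So it is an isomorphism.

By the bar resolution, every cuspidal complex on $\cN_L/N$ is a colimit of complexes $\Ind_L^NF'$ with $F'$ cuspidal. Both sides of \eqref{eq:unit} preserve colimits, by \eqref{eq:braden}. Hence \eqref{eq:unit} is an isomorphism for all cuspidal $E'$. By adjunction, $\cI_L$ induces an isomorphism on $\Ext^*(E,E')$ when $E=\Ind_L^NF$. Passing to colimits, it does so for all cuspidal $E$.

\emph{Orthogonality.} For $P\in\cQ$, let $N_P$ be its stabilizer in $N$, a Levi factor of the parabolic $N_PU_P$. Since $|\cQ|$ is invertible, $E$ is a retract of $E\otimes k[\cQ]$. Therefore $\cI_L(E)$ is a retract of
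\begin{equation}\label{eq:retract}
\cI_L(E\otimes k[\cQ])\simeq\bigoplus_{P\in\cQ/N}\ind_{N_P\subseteq N_PU_P}^G(E|_{N_P}).
\end{equation}
So it suffices to show that $\Ext^*(\ind F,\ind F')=0$ for cuspidal $F$ and $F'$ on Levi subgroups $H$ and $H'$ whose identity components are not conjugate. By adjunction and Theorem~\ref{thm:equi}, this group is $\bigoplus_w\Ext^*(\M_wF,F')$. Cuspidality of $F$ gives $\M_wF=0$ unless ${}^wH^\circ\subseteq H'$. In that case the inclusion ${}^wH^\circ\subseteq H'^\circ$ is proper, and the term vanishes because $F'$ is killed by the corresponding $\res'$.

\emph{Essential surjectivity.} We have shown that \eqref{eq:corr} is fully faithful, and it preserves colimits. It remains to show that the right orthogonal of its image is zero. Given $K\ne0$, choose a parabolic $P\subseteq G^\circ$ minimal with $F=\res'_PK\ne0$; this is possible because $\res'_{G^\circ}$ is the forgetful functor. By transitivity $F$ is cuspidal. The counit $\cI_L\Ind_L^NF\simeq\ind_PF\to K$ is nonzero, as required.

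Finally let $k$ be a field. By \eqref{eq:retract} and Lemma~\ref{lem:exact}, $\cI_L$ preserves constructibility and perversity. By \eqref{eq:unit} it also reflects them on cuspidal complexes. Both properties pass to direct summands, which proves the last assertion.
\end{proof}

For a nilpotent element $y$, write $A_H(y)=\pi_0(Z_H(y))$.

\begin{corollary}\label{cor:hecke}
Let $k$ be a field whose characteristic does not divide $|W^\circ|$. Let $H$ be a Levi factor of an arbitrary parabolic $P\subseteq G$, and put $N=N_G(H^\circ)$. Let $y\in\cN_H$ and let $\rho$ be a finite-dimensional representation of $A_H(y)$ such that $F=\IC(Hy,\rho)$ is cuspidal. Then
\[
\End(\ind_{H\subseteq P}^GF)\simeq\End_{A_N(y)}\bigl(\Ind_{A_H(y)}^{A_N(y)}\rho\bigr).
\]
\end{corollary}

\begin{proof}
By (a) and Theorem~\ref{thm:corr}, the left side is $\End(\Ind_H^NF)$. Finite \'etale pushforward commutes with intermediate extension, and on orbits the relevant map is $\pt/Z_H(y)\to\pt/Z_N(y)$. Hence $\Ind_H^NF=\IC(Ny,\Ind_{A_H(y)}^{A_N(y)}\rho)$, and intermediate extension is fully faithful.
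\end{proof}

\subsection{Necessity of the hypothesis}
Theorem~\ref{thm:ext} holds over every ring, so one might expect $\cI_L$ to exist in general. An Euler characteristic rules this out. Let $T$ be a maximal torus, and put $N=N_G(T)$ and $W=N/T$.

\begin{theorem}\label{thm:converse}
If an exact functor $\cI\colon\D(\pt/N)\to\D(\cN_G/G)$ satisfies \textup{(a)} and \textup{(b)} of Theorem~\ref{main2}, then $|W^\circ|$ is invertible in $k$.
\end{theorem}

\begin{proof}
Otherwise $k$ has a residue field $\F$, at a maximal ideal, whose characteristic $\ell$ divides $|W^\circ|$. Call a complex of $k$-modules \textsf{finite} if its total cohomology has finite length, and let $\chi$ denote the alternating sum of the lengths. Fix a regular nilpotent element $e$.

We claim that the stalk $\cI(E)_e$ is finite for every finite-dimensional $\F[W]$-module $E$. Let $V$ be the $!$-pushforward of $k$ along $\pt\to\pt/G$. Its stalk is $R\Gamma_c(G,k)$, which has a shift of $k$ as a direct summand. By (b), it suffices to show that $\cI(E\otimes V)_e$ is finite.

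By base change, $E\otimes V\simeq\iota_!\iota^*E$ for $\iota\colon N\backslash G\to\pt/N$. Partition $N\backslash G$ into finitely many semialgebraic cells. On each cell $\iota$ factors through $n\colon\pt\to\pt/N$, so $E\otimes V$ is a finite iterated extension of shifts of $n_!\F$. Now $n_!\F=\Ind_T^N(n'_!\F)$, where $n'\colon\pt\to\pt/T$. By (a), $\cI(n_!\F)\simeq\ind_B(n'_!\F)$, and this has finite stalks. The claim follows.

Let $\Sigma$ be a Sylow $\ell$-subgroup of $W$. The module $\F[W]=\Ind_T^N\F$ has a filtration with $|\Sigma|$ quotients, each isomorphic to $\F[W/\Sigma]$. Hence $|\Sigma|$ divides
\[
\chi\bigl(\cI(\F[W])_e\bigr)=\chi\bigl((\ind_B\F)_e\bigr)=|G/G^\circ|.
\]
The last equality holds because $e$ lies in a unique Borel subalgebra. Since $|W|=|W^\circ|\cdot|G/G^\circ|$, this contradicts the assumption that $\ell$ divides $|W^\circ|$.
\end{proof}

\end{document}
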